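\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\begin{document}
\title{A ceiling on the gravitational wave background from neutron star
phase transitions for a general equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estimates of the stochastic gravitational wave (GW) background from
hadron-quark phase transitions in neutron stars (NSs) treat the energy given
to the f-mode as a free parameter. We bound this energy from first
principles. The bound is proved in linear Newtonian theory for a non-rotating
star with a general barotropic equation of state, and it holds for every
geometry and time history of the conversion. It does not involve the energy
released, scales as the tenth power of the core radius, and is attained in the
limit of small density contrast. For a 7~km core whose volume shrinks by
30\%, representative density profiles give at most
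$(2$--$9)\times10^{-5}\,M_\odot c^2$, more than a hundred times below the
value $10^{-2}M_\odot c^2$ assumed earlier. Even if every NS converts in the
most favorable way, the f-mode background of these models has a
cross-correlation signal-to-noise ratio below 1.5 in one year of operation of
a triangular Einstein Telescope.
\end{abstract}

\section{Introduction}

A neutron star (NS) whose central density rises above the deconfinement
threshold may convert its core into quark matter. The star then contracts and
oscillates, and the oscillations emit gravitational waves (GWs). The events
occurring throughout the Universe add up to a stochastic background.

Sigl \cite{sigl} estimated this background for a population of rapid rotators.
De Araujo and Marranghello \cite{dam} computed the background due to the
quadrupolar f-mode, giving the mode an energy $E_f=0.01\,M_\odot c^2$ in every
event. They found an amplitude $h_{\rm BG}\sim10^{-24}$ and a signal-to-noise
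ratio (S/N) of at most 0.43 for advanced LIGO. They left open that the
background could be detected if nearly all of the released energy went into
the f-mode.

The efficiency has remained an input. Prasad and Mallick \cite{prasad}, for
example, set it to 10\%, and ceilings based on energy conservation
\cite{mingarelli} do not determine it. Simulations give the emission of
particular rotating models with a symmetric conversion \cite{lin,abdikamalov}.
The conversion may, however, be strongly asymmetric \cite{lugones}, and then
even a non-rotating star radiates. This channel is open to all NSs, whatever
their spin, and it has been estimated only for particular fronts \cite{staff}.
Recent work addresses the neutrino signal of the transition \cite{takatsy} and
the much higher frequencies emitted by quark bubbles \cite{bleau}. We know of
no bound on $E_f$ that covers all fronts and equations of state (EOSs).

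Here we derive such a bound. A phase transition changes the volume of fluid
elements, so it does work on a mode only through the Lagrangian pressure
perturbation of that mode. Our main step is a pointwise estimate of this
perturbation for the f-mode of an arbitrary barotropic star, with self-gravity
fully included. Some ingredients are well known. The overlap formula is that
of an isotropic source in seismology \cite{gilbert}. Levin and van Hoven
\cite{levin} used a small overlap to limit the f-modes of magnetar flares. We
also use the variational principle for stellar oscillations \cite{chandra64},
the Perron--Frobenius argument, and an extension of Clairaut's theorem that
the ellipticity of level surfaces grows outwards \cite{tassoul}.

Section 2 describes the star and the transition, and Section 3 the event rate.
In Section 4 we state and prove the bound. It is evaluated in Section 5 and
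applied to detectors in Section 6. Section 7 contains our conclusions.

\section{Neutron stars and the phase transition}

We consider a non-rotating Newtonian star of mass $M$ and radius $R$, whose
equilibrium and perturbations obey the same barotropic EOS. The density
$\rho(r)$ is continuously differentiable for $r<R$, with $\rho'<0$ for $0<r<R$
and central value $\rho_0$. The surface is of the usual kind, either polytropic
or of finite density, so that the non-zero quadrupolar frequencies are discrete
and the eigenfunctions are regular \cite{cox}. The f-mode is the lowest of
these modes. Nothing else is assumed about the EOS.

Let $g=\gamma(r)\,r$ be the gravitational acceleration and
$I=\int\rho r^2d^3x$. We define
\begin{equation}\label{k}
k(r)=4\pi G\int_0^1\rho(rt)\,(t^2-t^4)\,dt,\qquad
\Lambda(r)=\int_0^r\frac{\rho}{\rho_0}\,\frac{-k'}{\gamma}\,ds .
\end{equation}
The function $k$ decreases, so $\Lambda$ increases. Its end values are
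\begin{equation}\label{kends}
2k(0)=\omega_0^2\equiv\frac{16\pi G\rho_0}{15},\qquad
k(R)=\frac{G(MR^2-I)}{R^5}.
\end{equation}
Moreover $k\ge\frac25\gamma$. Indeed, $1-k/\gamma$ is the mean of $t^2$ with
the weight $\rho(rt)t^2dt$, and this mean is at most $3/5$ when $\rho$
decreases.

We describe the transition by a field $\epsilon({\bf x},t)$, initially zero.
It is the fraction by which a fluid element occupies less volume than hadronic
matter would at the same pressure. It includes the density jump and any
thermal expansion caused by the latent heat. To first order in $\epsilon$ and
in the displacement $\boldsymbol\xi$, the Lagrangian pressure perturbation is
\begin{equation}
\Delta P=-\rho c_s^2\,(\nabla\cdot\boldsymbol\xi+\epsilon),
\end{equation}
where $c_s$ is the sound speed. The transition therefore acts as a force
density $\nabla(\rho c_s^2\epsilon)$.

The history $\epsilon({\bf x},t)$ is arbitrary. It may describe a detonation,
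an off-center seed or a wrinkled flame. We need only
\begin{equation}
\hat\epsilon({\bf x})=\int|\partial_t\epsilon|\,dt,\qquad
\bar\epsilon(r)=\left(\frac1{4\pi}\int\hat\epsilon^{\,2}d\Omega\right)^{1/2}.
\end{equation}
For an irreversible conversion, $\hat\epsilon$ is simply the final fractional
loss of volume.

Let $\boldsymbol\xi_m$ be the five f-mode eigenfunctions, built on real
orthonormal $\ell=2$ harmonics $Y_m$. They have frequency
$\omega_f=2\pi\nu_f$, norm $N=\int\rho|\boldsymbol\xi_m|^2d^3x$ and pressure
perturbations $\Delta P_m=-\rho c_s^2\nabla\cdot\boldsymbol\xi_m$. Projecting
the force on $\boldsymbol\xi_m$ and integrating by parts, we find for the mode
amplitudes
\begin{equation}
N\left(\ddot a_m+\frac2\tau\dot a_m+\omega_f^2a_m\right)
=F_m(t)\equiv\int\epsilon\,\Delta P_m\,d^3x ,
\end{equation}
where $\tau$ is the damping time. We count all the dissipated energy,
$E_f=\sum_m\int(2N/\tau)\dot a_m^2dt$, as GWs. With
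$\tilde F_m(w)=\int\dot F_m\,{\rm e}^{iwt}dt$, Parseval's theorem gives
\begin{equation}\label{Ef}
E_f=\frac1{\pi N\tau}\int_{-\infty}^{\infty}
\frac{\sum_m|\tilde F_m(w)|^2\,dw}{(\omega_f^2-w^2)^2+4w^2/\tau^2}
\le\frac{\sup_w\sum_m|\tilde F_m(w)|^2}{2N\omega_f^2}.
\end{equation}
For $\tau\to\infty$, the energy tends to
$\sum_m|\tilde F_m(\omega_f)|^2/(2N\omega_f^2)$.

\section{Initial mass function and the event rate}

For comparison with \cite{dam} we keep the initial mass function used there,
$\phi(m)=0.170\,m^{-2.3}$ for $0.1\le m\le125$, in solar units. We take the
widest range of progenitors considered there. The number of NSs formed per
unit stellar mass is then
\begin{equation}
\lambda=\int_8^{40}\phi(m)\,dm=7.7\times10^{-3}\,M_\odot^{-1}.
\end{equation}
A fraction $f_{\rm pt}\le1$ of them undergoes the transition, with a delay
that is negligible on cosmological time scales.

We do not choose a star formation rate density $\dot\rho_\star(z)$. We assume
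only that stars form at $z\le20$ and that
\begin{equation}\label{sfr}
\dot\rho_\star(z)\le\dot\rho_m=0.15\,M_\odot\,{\rm yr}^{-1}{\rm Mpc}^{-3}.
\end{equation}
This covers the histories of Springel and Hernquist \cite{springel} and of
Madau and Dickinson \cite{madau}. The cosmology is flat, with
$\Omega_{\rm M}=0.3$ and $H_0=70\,{\rm km\,s^{-1}Mpc^{-1}}$.

\section{Gravitational wave production}

\subsection{The bound}

Define the dimensionless function
\begin{equation}\label{b}
b(r)=1-\frac{\omega_f^2}{\omega_0^2}\,
\frac{1+\Lambda(r)}{1-\frac32\Lambda(R)} .
\end{equation}
We shall prove that $\Lambda(R)<2/3$ and $b\ge0$, and that
\begin{equation}\label{pressure}
|\Delta P_m({\bf x})|\le
\left(\frac{8\pi N}{5I}\right)^{1/2}\rho_0\,g\,r\,b(r)\,|Y_m| .
\end{equation}
It follows that, \emph{for every star of Section 2 and every conversion
history},
\begin{equation}\label{main}
E_f\le\frac{\rho_0^2}{\omega_f^2I}\,
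\min\left\{\left(\int\hat\epsilon\,b\,g\,r\,d^3x\right)^2,\;
\frac15\left(\int\bar\epsilon\,b\,g\,r\,d^3x\right)^2\right\}.
\end{equation}
The right-hand side decreases with $\omega_f$, so any lower bound on
$\omega_f$ may be inserted in (\ref{b}) and (\ref{main}). One such bound is
$\omega_f^2\ge2k(R)$, equation (\ref{freq}) below.

In particular, let $\hat\epsilon\le\epsilon_0$ inside a core of radius $r_c$
and $\hat\epsilon=0$ outside. We use $b\le1-2k(R)/\omega_0^2$ and
$g\le\gamma(0)r$ in the second expression of (\ref{main}). With
$\kappa=4\pi R^3\rho_0/3M$ and $\beta=I/MR^2$, this gives
\begin{equation}\label{simple}
E_f\le\frac{9\kappa^2(2\kappa-5+5\beta)^2}{1000\,\beta(1-\beta)}\;
\epsilon_0^2\left(\frac{r_c}{R}\right)^{10}\frac{GM^2}{R}.
\end{equation}
The EOS enters (\ref{simple}) only through $M$, $R$, $I$ and $\rho_0$, and the
released energy does not enter at all. The coefficient vanishes for a
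homogeneous star, which has $\kappa=1$ and $\beta=3/5$.

\subsection{The mode equations}

A barotropic mode of non-zero frequency is irrotational. We write its
displacement and its Eulerian density perturbation as
\begin{equation}
\boldsymbol\xi=\nabla\left[r^2u(r)Y\right],\qquad
\delta\rho=-\rho'\,r\,e(r)\,Y ,
\end{equation}
so that $e$ measures the ellipticity of the level surfaces and
$\delta P=\rho g\,r\,e\,Y$. We introduce the positive measure and the inner
product
\begin{equation}
d\mu=\left[-\rho'(r)+\rho(R)\,\delta(r-R)\right]dr,\qquad
\langle f,h\rangle=\int f\,h\,r^5d\mu .
\end{equation}
Integrals up to $R$ include the surface term. Thus $\int_r^Rd\mu=\rho(r)$ and
$\langle1,1\rangle=5I/4\pi$.

The Poisson equation gives $\delta\Phi=-r^2(Ke)Y$, where
\begin{equation}
(Ke)(r)=\frac{4\pi G}{5}\left[\frac1{r^5}\int_0^rs^5e\,d\mu
+\int_r^Re\,d\mu\right].
\end{equation}
The Euler equation, $\delta P/\rho+\delta\Phi=\omega^2r^2uY$, becomes
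\begin{equation}\label{euler}
\omega^2u=Ce\equiv\gamma e-Ke .
\end{equation}
The continuity equation and the condition $\Delta P=0$ at the surface become
\begin{equation}\label{cont}
v(r)\equiv\rho r^6u'=\int_0^rs^5(2u-e)\,d\mu\quad(r<R),\qquad
\langle1,2u-e\rangle=0 .
\end{equation}
Finally, $\Delta P=\delta P-\rho g\xi_r$ reads
\begin{equation}\label{q}
\Delta P=-g\,r\,q(r)\,Y,\qquad q=\rho\,(2u+ru'-e).
\end{equation}

Equations (\ref{cont}) say that $u$ minimizes
$\frac12N[u]-\langle e,u\rangle$, where
\begin{equation}\label{norm}
N[u]=\int\rho|\boldsymbol\xi|^2d^3x
=\int_0^R\rho r^6u'^2dr+2\langle u,u\rangle .
\end{equation}
They therefore define a symmetric positive operator, $u=Ae$, with $A1=1/2$ and
$N=\langle u,e\rangle$. If $e\ge0$ then $Ae\ge0$, because replacing $u$ by
$|u|$ cannot raise the functional. A bounded $e$ thus gives a bounded $u$, and
by (\ref{cont}) also a bounded $u'$.

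The operator $K$ is symmetric and has a strictly positive kernel. An
integration by parts gives $C1=k$, so $K1=\gamma-k\le\frac35\gamma$. Hence
$\langle e,Ke\rangle\le\langle e^2,K1\rangle\le\frac35\langle e,\gamma e\rangle$
and $C$ is positive definite. The series
$C^{-1}=\sum_n(\gamma^{-1}K)^n\gamma^{-1}$ converges uniformly on bounded
functions and preserves positivity.

The modes are the eigenfunctions of $C^{-1}A$, with eigenvalues $\omega^{-2}$.
This operator is symmetric and positive for the inner product
$\langle\cdot,C\cdot\rangle$. The f-mode maximizes
$\langle e,Ae\rangle/\langle e,Ce\rangle$.

\subsection{Monotonicity of the f-mode}

If $e$ changes sign, replacing it by $|e|$ does not lower
$\langle e,Ae\rangle$ and strictly lowers $\langle e,Ce\rangle$. Every
maximizer therefore has one sign. The maximizer is unique up to a factor,
since otherwise some maximizer would satisfy $\langle1,e\rangle=0$. We take
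$e\ge0$, and then $e\ge Ke/\gamma>0$.

The product of (\ref{euler}) with the constant function gives
$\langle k,e\rangle=\frac12\omega_f^2\langle1,e\rangle$. Since $k$ decreases,
\begin{equation}\label{freq}
\omega_f^2\ge2k(R).
\end{equation}

We now show that $A$ and $C^{-1}$ preserve monotonicity.

(i) \emph{If $e$ is continuous and non-decreasing, then $u=Ae$ is
non-decreasing.} Suppose that $v<0$ on a maximal interval $(r_1,r_2)$, so that
$v(r_1)=0$. On this interval $2u-e$ decreases. For $r_1<r<r_2$ we have
$\int_{r_1}^rs^5(2u-e)\,d\mu=v(r)<0$, which forces $2u-e<0$ at $r$, and hence
on all of $[r,r_2]$. On the other hand,
\[
\int_r^{r_2}s^5(2u-e)\,d\mu=-v(r)>0 .
\]
This follows from $v(r_2)=0$ if $r_2<R$, and from the second equation
(\ref{cont}) if $r_2=R$. We have a contradiction, so $v\ge0$.

(ii) \emph{If $f\ge0$ has a bounded derivative $f'\ge0$, then $e=C^{-1}f$
satisfies $e\ge0$ and $\gamma e'\ge-k'e\ge0$.} Positivity was shown above.
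Differentiating $f=Ce$ gives
\[
f'=(\gamma e)'+\frac{4\pi G}{r^6}\int_0^rs^5e\,d\mu ,
\]
so $e'$ is bounded. We subtract $e(r)$ times the same identity for $k=C1$ and
write $e(r)-e(s)=\int_s^re'dt$. The result is
\begin{equation}\label{volterra}
\gamma e'(r)=f'-k'e+\frac{4\pi G}{r^6}\int_0^re'(t)
\left(\int_0^ts^5d\mu\right)dt .
\end{equation}
This is a Volterra equation for $e'$ with the non-negative source $f'-k'e$.
Its kernel is non-negative and is at most $4\pi G[\rho_0-\rho(r)]/r$, which is
bounded. Iteration gives $e'\ge0$, and then (\ref{volterra}) gives
$\gamma e'\ge-k'e$.

By (i) and (ii), all the functions $(\omega_f^2C^{-1}A)^n1$ are non-negative
and non-decreasing. Because $\langle1,Ce\rangle=\langle k,e\rangle>0$, they
converge in norm to a positive multiple of the f-mode. The function $e$ of the
f-mode is therefore non-decreasing. Applying (i) to it, and then (ii) with
$f=\omega_f^2u$, we obtain
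\begin{equation}\label{mono}
u'\ge0,\qquad \rho e'\ge\rho_0e_0\Lambda'\ge0 .
\end{equation}
Here and below, $e_0=e(0)>0$ and $u_0=u(0)$.

\subsection{The pressure perturbation and the radiated energy}

We write $q=\rho(2u-e)+v/r^5$ and differentiate, using (\ref{cont}). The terms
in $\rho'$ cancel and leave $q'=-\rho(3u'+e')$. Since $q(R)=0$,
\begin{equation}\label{qint}
q(r)=\int_r^R\rho\,(3u'+e')\,ds\ge0 .
\end{equation}
At the center $q(0)=\rho_0(2u_0-e_0)$, so $2u_0\ge e_0>0$. Integrating
outwards from the center and using (\ref{mono}), we have
\begin{equation}\label{qup}
q(r)\le\rho_0\left\{2u_0-e_0\,[1+\Lambda(r)]\right\}.
\end{equation}

Next we evaluate (\ref{euler}) at $r=0$. We use
$\int e\,d\mu=\rho_0e_0+\int\rho e'dr$, and then (\ref{mono}) again:
\begin{equation}\label{center}
2u_0\,\frac{\omega_f^2}{\omega_0^2}
=e_0-\frac3{2\rho_0}\int_0^R\rho e'\,dr
\le e_0\left[1-\tfrac32\Lambda(R)\right].
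\end{equation}
This shows that $\Lambda(R)<2/3$. Eliminating $e_0$ between (\ref{qup}) and
(\ref{center}) gives
\begin{equation}\label{qb}
0\le q(r)\le2\rho_0u_0\,b(r).
\end{equation}
Since $u\ge u_0$, equation (\ref{norm}) gives
$N\ge2u_0^2\langle1,1\rangle=5Iu_0^2/2\pi$. With (\ref{q}) and (\ref{qb}),
this proves (\ref{pressure}).

To pass to the energy, note that
$|\int\partial_t\epsilon\,{\rm e}^{iwt}dt|\le\hat\epsilon$ at every point and
for every $w$. The triangle inequality for the vector $(\tilde F_m)$ and the
identity $\sum_mY_m^2=5/4\pi$ give
\[
\sum_m|\tilde F_m|^2\le\frac5{4\pi}
\left(\int\hat\epsilon\,g\,r\,q\,d^3x\right)^2 .
\]
If we first apply Bessel's inequality on each sphere, and then the triangle
inequality in $r$, we get instead
\[
\sum_m|\tilde F_m|^2\le\frac1{4\pi}
\left(\int\bar\epsilon\,g\,r\,q\,d^3x\right)^2 .
\]
Inserting $q\le(8\pi N/5I)^{1/2}\rho_0b$ and using (\ref{Ef}) completes the
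proof of (\ref{main}).

\subsection{Sharpness}

Consider profiles $\rho=\rho_0[1-\eta\sigma(r)]$, where $\sigma$ is a fixed
function increasing from 0 to 1 and $\eta\to0$. Equations (\ref{b}) and
(\ref{freq}) give $b\le1-k(R)/k(0)\le\eta$. By (\ref{qint}) and (\ref{qb}), it
follows that $u=u_0[1+O(\eta)]$ and $e=2u_0[1+O(\eta)]$. Hence
$N=\langle u,e\rangle=(5Iu_0^2/2\pi)[1+O(\eta)]$.

From (\ref{k}) we have $\Lambda(R)=\frac25[1-k(R)/k(0)]+O(\eta^2)$, and
therefore
\[
b(r)\le\Lambda(R)-\Lambda(r)+O(\eta^2).
\]
In the other direction, (\ref{mono}) and (\ref{qint}) give
\[
q(r)\ge\rho_0e_0\,[\Lambda(R)-\Lambda(r)] .
\]
For $r<R$, the difference $\Lambda(R)-\Lambda(r)$ is exactly of order $\eta$.
The ratio of the two sides of (\ref{pressure}) thus tends to one.

In this limit, and for weak damping, the sudden conversion of a small
off-center region attains the first expression in (\ref{main}). A front that
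sweeps the core in azimuth, converting each point at the time
$t=2\varphi/\omega_f$, attains $5/6$ of the second, because
$(\int|Y_{22}|\,d\Omega)^2=\frac56\,4\pi$ for the complex harmonic $Y_{22}$.
So the powers of $\epsilon_0$ and $r_c$ in (\ref{simple}) cannot be improved,
and neither can the constant in (\ref{pressure}).

\subsection{The background}

As in \cite{dam}, we treat the f-mode as a narrow line. The energy density of
the background per logarithmic frequency interval, in units of the critical
density, is \cite{phinney}
\begin{equation}
\Omega_{\rm GW}(\nu)=\frac{\lambda f_{\rm pt}E_f\,\dot\rho_\star(z)}
{\rho_{\rm crit}c^2\,(1+z)H(z)},\qquad 1+z=\frac{\nu_f}{\nu}.
\end{equation}
With (\ref{sfr}) we obtain, for $\nu_f/21\le\nu\le\nu_f$,
\begin{equation}\label{omega}
\Omega_{\rm GW}(\nu)\le\Omega_*f_{\rm pt}\,\frac{E_f}{M_\odot c^2}\,
\frac{H_0}{(1+z)H(z)},\qquad
\Omega_*=\frac{\lambda M_\odot\dot\rho_m}{\rho_{\rm crit}H_0}
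=1.19\times10^{-4}.
\end{equation}
For a mixed population one averages over the stars.

\section{Numerical results and discussion}

We evaluate (\ref{main}) in closed form for two profiles, in units $G=M=R=1$.
In both cases $\hat\epsilon\le\epsilon_0$ within $r_c$, and we replace $b(r)$
by its largest value $b(0)$.

The first profile is $\rho=\rho_0(1-t)$, with $t=r^2$, which approximates
realistic NS models \cite{lattimer}. Here
\[
4\pi\rho_0=\tfrac{15}2,\quad \gamma=\tfrac52-\tfrac32t,\quad
k=1-\tfrac37t,\quad I=\tfrac37,\quad\omega_0^2=2,
\]
\[
\Lambda(R)=\tfrac6{35}\left(\tfrac53-\tfrac{10}9\ln\tfrac52\right)=0.11118 .
\]
To improve on (\ref{freq}), take $u_*=1+\frac9{200}t+\frac1{60}t^2$. By
(\ref{cont}), $u_*=Ae_*$ with $e_*=1.685+0.195\,t+0.4\,t^2$. We have $C1=k$
and
\[
Ct=-\tfrac34+\tfrac52t-\tfrac{13}{12}t^2,\qquad
Ct^2=-\tfrac12+\tfrac52t^2-\tfrac{14}{11}t^3,
\]
so that
\[
Ce_*-1.3\,u_*=0.03875-0.29314\,t+0.76708\,t^2-0.50909\,t^3 .
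\]
This cubic is positive on $[0,1]$: it equals 0.0054 at its local minimum
$t=0.257$, and 0.0036 at $t=1$. Its product with the positive function $e$ of
the f-mode is $(\omega_f^2-1.3)\langle e,u_*\rangle$. Therefore
$\omega_f^2\ge1.3$ and $b\le0.22$. Since
$\rho_0\int_{r<r_c}gr\,d^3x=\frac{15}4r_c^5(1-\frac37r_c^2)$, we find, with
units restored,
\begin{equation}\label{para}
E_f\le0.245\,\epsilon_0^2\left(\frac{r_c}R\right)^{10}
\left(1-\frac{3r_c^2}{7R^2}\right)^2\frac{GM^2}R .
\end{equation}

The second profile is the more centrally condensed $n=1$ polytrope. With
$\theta=\pi r$ and the spherical Bessel functions $j_n(\theta)$,
\[
4\pi\rho=\pi^2j_0,\quad\gamma=\pi^2j_1/\theta,\quad
k=2\pi^2j_2/\theta^2,\quad I=1-6/\pi^2,\quad\omega_0^2=4\pi^2/15 .
\]
The recurrence relations give $j_3\ge\theta^2j_1/35$ on $(0,\pi)$. Hence
\[
\Lambda(R)=\int_0^\pi\frac{2j_0j_3}{\theta j_1}\,d\theta\ge\frac4{35}.
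\]
The published frequency $\omega_f=1.227$ \cite{lai} gives
$\omega_f^2\ge1.50$, so $b\le0.313$. With $\theta_c=\pi r_c/R$ we find
\begin{equation}\label{poly}
E_f\le0.0334\,\epsilon_0^2
\left[\frac{\theta_c^3\,j_2(\theta_c)}\pi\right]^2\frac{GM^2}R .
\end{equation}

Table 1 lists the results for the core radii of 1--7~km quoted in \cite{dam}.
We take $\epsilon_0=0.3$. For comparison, the density jumps of the hybrid EOSs
in \cite{takatsy} correspond to volume losses between 0.22 and 0.44.

\begin{table}[h]
\caption{Upper bounds for $R=12$~km and $\epsilon_0=0.3$, from (\ref{para})
and (\ref{poly}). The column $\nu_f$ gives lower bounds. The last column
follows from (\ref{snbound}) for the Einstein Telescope (ET), with
$f_{\rm pt}=1$ and one year of data. The last two columns scale as
$\epsilon_0^2$.}
\begin{center}
\begin{tabular}{clccccc}
\hline
Model & Profile & $M/M_\odot$ & $r_c$ (km) & $\nu_f$ (kHz) &
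$E_f/M_\odot c^2$ & S/N (ET)\\
\hline
A & parabolic & 1.4 & 1 & 1.88 & $8.6\times10^{-14}$ & $1.8\times10^{-9}$\\
B & parabolic & 1.4 & 3 & 1.88 & $4.9\times10^{-9}$ & $1.1\times10^{-4}$\\
C & parabolic & 1.4 & 5 & 1.88 & $7.2\times10^{-7}$ & $0.015$\\
D & parabolic & 1.4 & 7 & 1.88 & $1.8\times10^{-5}$ & $0.38$\\
E & parabolic & 2.0 & 7 & 2.24 & $3.7\times10^{-5}$ & $0.50$\\
F & $n=1$ & 1.4 & 7 & 2.02 & $8.6\times10^{-5}$ & $1.5$\\
\hline
\end{tabular}
\end{center}
\end{table}

Every entry is more than a hundred times below $0.01\,M_\odot c^2$. For a given
population $h_{\rm BG}\propto E_f^{1/2}$, so the amplitude found in \cite{dam}
is reduced at least tenfold. For model D, equation (\ref{omega}) and
$H^2\ge\Omega_{\rm M}H_0^2(1+z)^3$ give
\[
\Omega_{\rm GW}\le2.6\times10^{-12}f_{\rm pt}\,(\nu/100\,{\rm Hz})^{5/2}.
\]
A release of $3\times10^{53}$~erg is quoted in \cite{dam} for a heavy star
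with a 7~km core. In model E the f-mode receives less than $3\times10^{-4}$ of
that amount.

These results have three limitations. First, they are of leading order in
$\epsilon$ and in $GM/Rc^2$. Neither parameter is very small in Table 1, and
we have not bounded the corrections.

Second, they concern the f-mode, which is the source of the background in
\cite{dam}. They do not bound p-modes, buoyancy and interface modes, or the
emission of individual bubbles.

Third, rotation is neglected. An indication of its effect on the f-mode is
given by a slowly rotating Maclaurin spheroid \cite{chandra69}, with semi-axes
$a_1,a_3$, spin $\Omega_s$ and central pressure $P_c$. Its axisymmetric f-mode
is $\boldsymbol\xi=\alpha(x,y,-2z)$. To first order in $\alpha$, the divergence
of the Euler equation gives
\[
2\Omega_s^2+(2P_c/\rho)(2a_1^{-2}+a_3^{-2})=4\pi G\rho .
\]
We vary this relation with $\Omega_s\propto a_1^{-2}$, and use
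$2P_c=\rho\gamma R^2$ and $1-a_3^2/a_1^2=5\Omega_s^2/2\gamma$. This yields
$|\Delta P|\le|\Delta P_c|=\rho R^2\Omega_s^2|\alpha|/3$. With
$N=\frac65MR^2\alpha^2$ and $\omega_f^2=\frac45\gamma$, equation (\ref{Ef})
gives, to leading order in the spin,
\[
E_f\le\frac{25}{432}\left(\frac{\Delta V}V\right)^2
\left(\frac{\Omega_s^2R^3}{GM}\right)^2\frac{GM^2}R ,
\]
where $\Delta V/V$ is the fractional volume lost by the star. For the
parameters of model D and a period of 2~ms this is about
$4\times10^{-7}M_\odot c^2$, well below the entry in Table 1. This example is
not a bound for general rotating stars. In millisecond rotators the
quasi-radial mode also radiates \cite{lin,abdikamalov}, so the population
considered in \cite{sigl} must be treated separately.

\section{Detectability of the background}

Cross-correlating a network of detectors for a time $T$ gives \cite{allen}
\begin{equation}\label{sn}
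({\rm S/N})^2=\frac{9H_0^4}{50\pi^4}\,T\sum_{i<j}\int_0^\infty
\frac{\Gamma_{ij}^2(\nu)\,\Omega_{\rm GW}^2(\nu)}
{\nu^6S_i(\nu)S_j(\nu)}\,d\nu ,
\end{equation}
where $S_i$ are the noise spectral densities and $\Gamma_{ij}$ the overlap
reduction functions. Suppose that $S_i\ge S_0$ and
$\sum_{i<j}\Gamma_{ij}^2\le\Gamma^2$ throughout the band. We insert
(\ref{omega}) and change the integration variable to $z$, using
\[
\int_0^{20}\frac{H_0^2(1+z)^2}{H^2(z)}\,dz
=\frac1{3\Omega_{\rm M}}\ln\frac{H^2(20)}{H_0^2}=8.811 .
\]
The result is
\begin{align}\label{snbound}
{\rm S/N}&\le\frac{3H_0^2}{10\pi^2}\,\frac{\Gamma\sqrt{2T}}{S_0\,\nu_f^{5/2}}\,
\sqrt{8.811}\;\Omega_*f_{\rm pt}\frac{E_f}{M_\odot c^2}\nonumber\\
&\le0.56\,\Gamma f_{\rm pt}\,\frac{E_f}{10^{-5}M_\odot c^2}
\left(\frac{1.5\,{\rm kHz}}{\nu_f}\right)^{5/2}
\left(\frac{3\times10^{-25}\,{\rm Hz}^{-1/2}}{\sqrt{S_0}}\right)^2
\left(\frac T{1\,{\rm yr}}\right)^{1/2}.
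\end{align}
Since (\ref{sn}) defines a norm of $\Omega_{\rm GW}$, a mixed population obeys
the average of (\ref{snbound}) over its members.

For the triangular ET we take
$\sqrt{S_0}=3\times10^{-25}\,{\rm Hz}^{-1/2}$, approximately the minimum of
the design curve \cite{hild}. There are three pairs with
$|\Gamma_{ij}|\simeq3/8$ \cite{regimbau}, so $\Gamma=0.65$. This gives the last
column of Table 1. With $E_f=0.01\,M_\odot c^2$, the same formula would allow
a S/N of about 200, so the energy assumed earlier could not exclude a
detection by this argument.

The values in Table 1 combine several assumptions that favor detection. Every
NS converts, each with the most efficient history. Star formation stays at its
peak rate out to $z=20$, and the detector has its best sensitivity at all
frequencies. Even so, no model reaches ${\rm S/N}=3$.

For advanced LIGO we can rescale the calculation of \cite{dam}, which is
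linear in $E_f$. With the energies of Table 1, its largest S/N falls from 0.43
to less than $4\times10^{-3}$.

\section{Conclusions}

We have replaced the free efficiency in the f-mode background from NS phase
transitions by the bound (\ref{main}). Within linear Newtonian theory for
non-rotating stars, it holds for a general barotropic EOS and for every
conversion history, and it is sharp at small density contrast. The f-mode
energy is controlled by the volume lost, and not by the energy released. It is
small because the Lagrangian pressure perturbation of the f-mode is small in
the core.

For the models of Table 1, this excludes the transfer of most of the released
energy to the f-mode, which was one of the two routes to detection left open
in \cite{dam}. The background then stays below the one-year cross-correlation
threshold of the Einstein Telescope, for every star formation history obeying
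(\ref{sfr}). Extending the pressure estimate (\ref{pressure}) to general
relativity and to rapid rotation remains open.

\end{document}
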